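\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\newtheorem{rmk}[thm]{Remark}
\newcommand\eps{\varepsilon}
\def\ex{\textup{ex}}

\begin{document}

\title{On blowups of trees in the hypergraph Tur\'an problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a tree $T$ and positive integers $a,b$ with $a+b=r$, the blowup $T(a,b)$ is the $r$-uniform hypergraph obtained by replacing the vertices in one colour class of $T$ by $a$-sets, and those in the other class by $b$-sets. F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete conjectured that for $a,b\ge2$ its Tur\'an number is $(\tau(T)-1+o(1))\binom n{r-1}$, where $\tau(T)$ is the size of the smaller class. We prove this conjecture, together with a stability result and some exact results. For $T(r-1,1)$ this formula is known to fail. We find the correct coefficient, which is governed by how finely $T$ can be broken up by deleting a small independent set. Thus the Tur\'an number of every blowup of every tree is determined up to $o(n^{r-1})$ for all $r\ge3$. In particular, we settle the conjecture of the same authors on $(a,b)$-paths.
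\end{abstract}

\section{Introduction}

An \emph{$r$-graph} $H$ is a family of $r$-subsets, called edges, of a finite set $V(H)$. The \emph{link} of a vertex $v$ is $\{E\setminus\{v\}:v\in E\in H\}$, and its size is the \emph{degree} $d_H(v)$. We write $\Delta(H)$ for the maximum degree, $H-U$ for the family of edges disjoint from a set $U$, and $\partial_jH$ for the family of $j$-sets contained in an edge. A \emph{sunflower} with \emph{kernel} $K$ is a family of edges any two of which intersect exactly in $K$. Throughout, $T$ is a tree with at least one edge and with colour classes $S$ and $X$, where $|S|=s$ and $|X|=t$. The only independent vertex covers of $T$ are $S$ and $X$, so its \emph{independent cover number} is $\tau(T):=\min\{s,t\}$. Its vertex cover number is denoted by $\beta(T)$. Let $a,b\ge1$ and $r:=a+b$. Take pairwise disjoint sets $A_v$ for $v\in V(T)$, of size $a$ if $v\in S$ and of size $b$ if $v\in X$. The \emph{blowup} $T(a,b)$ is the $r$-graph $\{A_v\cup A_x:vx\in E(T)\}$.

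The \emph{Tur\'an number} $\ex(n,F)$ of an $r$-graph $F$ is the largest number of edges in an $r$-graph on $n$ vertices with no copy of $F$. The $r$-sets that meet a fixed set of $\tau(T)-1$ vertices exactly once form a $T(a,b)$-free $r$-graph, since a copy of $T(a,b)$ would give an independent vertex cover of $T$ of size less than $\tau(T)$. Hence
\begin{equation}\label{eq:lower}
\ex(n,T(a,b))\ge(\tau(T)-1)\binom{n-\tau(T)+1}{r-1}.
\end{equation}
F\"uredi and \"Ozkahya \cite{FO} determined $\ex(n,T(a,b))$ for large $n$ when $T$ is the path with three edges. The general problem was introduced by F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete \cite{FJKMV}, who proved the following.

\begin{thm}[\cite{FJKMV}]\label{thm:old}
If $s,t\ge2$ and $a>b$, then $\ex(n,T(a,b))\le(t-1+o(1))\binom n{r-1}$.
\end{thm}

This matches \eqref{eq:lower} when $t\le s$. F\"uredi et al.\ conjectured that \eqref{eq:lower} is asymptotically sharp for every tree when $a,b\ge2$, and for every path with at least four edges when $r\ge3$. They also observed that for $T(r-1,1)$, designs can do better than \eqref{eq:lower}. F\"uredi and Kostochka \cite{FK} treated the trees of diameter four, with an error term $O(n^{r-2})$, provided that the centre is replaced by at least two vertices or the tree is a star with each edge subdivided once. Very recently, the Erd\H{o}s--S\'os conjecture, which covers $r=2$, and Kalai's conjecture on tight trees were proved; see \cite{MV}. Applied to a tight tree containing $T(a,b)$ on the same vertex set, the latter gives the coefficient $\frac{as+bt}{r}-1$, which matches \eqref{eq:lower} only if $s=t$.

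The aim of this paper is to find the asymptotics in all cases. Our approach comes from the work of Hu, Lan and Liu \cite{HLL} on sums of degree powers in graphs, which builds on that of Gao, Liu, Ma and Pikhurko \cite{GLMP}. They show that vertices of low degree are negligible, and they combine a K\H{o}v\'ari--S\'os--Tur\'an bound with convexity to isolate exactly $\tau-1$ ``hub'' vertices. They then show that missing edges at the hubs cost more than can be gained elsewhere. We carry out these steps for hypergraphs. Our first result proves the conjecture for $a,b\ge2$, with stability.

\begin{thm}\label{thm:stability}
Let $T$ be a tree and $a,b\ge2$. Then
\[
\ex(n,T(a,b))=(\tau(T)-1+o(1))\binom n{r-1}.
\]
Moreover, if $H$ is a $T(a,b)$-free $r$-graph on $n$ vertices with $|H|\ge(\tau(T)-1-o(1))\binom n{r-1}$, then $H$ has $\tau(T)-1$ vertices of degree $(1-o(1))\binom n{r-1}$, and only $o(n^{r-1})$ edges avoid them.
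\end{thm}

From the stability statement we obtain more precise results. Part (b) below was proved in \cite{FJKMV} under the further assumptions that $a>b$ and that the class containing the leaf is $X$.

\begin{thm}\label{thm:exact}
Let $T$ be a tree with $\tau(T)\ge2$, and let $a,b\ge2$.
\begin{enumerate}
\item[(a)] If $r\ge5$, then $\ex(n,T(a,b))=(\tau(T)-1)\binom n{r-1}+O(n^{r-2})$.
\item[(b)] If a colour class of size $\tau(T)$ contains a leaf, then for all sufficiently large $n$,
\[
\ex(n,T(a,b))\le\binom nr-\binom{n-\tau(T)+1}{r}.
\]
Equality holds if and only if $\beta(T)=\tau(T)$. In that case, the unique extremal $r$-graph consists of all $r$-sets meeting a set of $\tau(T)-1$ vertices.
\end{enumerate}
\end{thm}

Up to exchanging $S$ and $X$, the remaining blowups are those of the form $T(r-1,1)$. Here the edges that avoid the hubs are no longer negligible. For a subgraph $K$ of $T$, let $t(K):=|V(K)\cap X|$. For $0\le h<\tau(T)$, define
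\[
\mu_h:=\min_Z\ \max\{t(K):K\text{ is a component of }T-Z\},
\]
where $Z$ ranges over the independent sets of $T$ with $|Z|\le h$.

\begin{thm}\label{thm:main}
Let $T$ be a tree and $r\ge3$. Then
\[
\ex(n,T(r-1,1))=(c_r(T)+o(1))\binom n{r-1},\qquad\text{where}\quad
c_r(T):=\max_{0\le h<\tau(T)}\Big(h+\frac{\mu_h-1}{r}\Big).
\]
\end{thm}

The lower bound comes from $h$ hubs together with a blown-up partial Steiner system. We highlight two consequences. The first is the path conjecture of \cite{FJKMV}, which was open for even lengths $\ell\ge6$ when the end sets have size at most $r/2$.

\begin{cor}\label{cor:path}
If $T$ is a path with $\ell\ge3$ edges and $r=a+b\ge3$, then
\[
\ex(n,T(a,b))=\Big(\Big\lfloor\frac{\ell-1}2\Big\rfloor+o(1)\Big)\binom n{r-1}.
\]
\end{cor}

The second is the case of bushes that was left open in \cite{FK}. There the case $m=1$ was solved, and the lower bound was given for $m=2$.

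\begin{cor}\label{cor:bush}
Let $r\ge3$. Let $T$ consist of a centre in $X$ with $s\ge2$ neighbours, each of which has $m\ge1$ further neighbours. Then
\[
\lim_{n\to\infty}\frac{\ex(n,T(r-1,1))}{\binom n{r-1}}=
\begin{cases}
s-1+\frac{m-1}{r},&\text{if }m<r;\\[0.5ex]
\frac{sm}{r},&\text{if }m\ge r.
\end{cases}
\]
\end{cor}

\begin{rmk}
\textup{Several other ingredients are due to earlier authors. The analysis of intersection patterns in Lemma \ref{lem:types} is essentially that of F\"uredi and Kostochka \cite{FK}. So are the ideas of sharing an edge among three triples when $a=b=2$, and of combining hubs with a Steiner system. The Kruskal--Katona theorem was used for stability results of this kind in \cite{FJ,FJKMV}. When $a=b=2$ or $\min\{a,b\}=1$, our general error term is $o(n^{r-1})$, so for the trees treated in \cite{FK} the error term given there remains better.}
\end{rmk}

Sections \ref{sec:stability}, \ref{sec:exact} and \ref{sec:main} contain the proofs of Theorems \ref{thm:stability}, \ref{thm:exact} and \ref{thm:main}, respectively. The two corollaries are deduced in Section \ref{sec:applications}.

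\section{Proof of Theorem \ref{thm:stability}}\label{sec:stability}

From now on $r\ge3$, $F:=T(a,b)$, $N:=|V(F)|$ and $\tau:=\tau(T)$. The lemmas of this section allow $\min\{a,b\}=1$, since they will be used again in Section \ref{sec:main}. We first recall three classical results.

\begin{thm}[Erd\H{o}s \cite{E}]\label{thm:erdos}
Let $k,m\ge1$ and $\gamma>0$. If $V$ is a sufficiently large finite set, then every subset of $V^k$ of size at least $\gamma|V|^k$ contains a product of $k$ pairwise disjoint $m$-sets.
\end{thm}

The next statement follows at once from Lov\'asz's form \cite{L} of the Kruskal--Katona theorem.

\begin{thm}\label{thm:KK}
If $G$ is a $k$-graph and $1\le j\le k$, then $(k!\,|G|)^{j/k}\le j!\,|\partial_jG|$.
\end{thm}

Let $G$ be an $r$-partite $r$-graph with classes $V_1,\dots,V_r$. For $E\in G$ and $J\subseteq[r]$, put $E_J:=E\cap\bigcup_{j\in J}V_j$. We call $G$ \emph{homogeneous} if there is an intersection-closed family $\mathcal J$ of proper subsets of $[r]$ such that, for every $E\in G$,
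\[
\{E\cap E':E'\in G,\ E'\ne E\}=\{E_J:J\in\mathcal J\},
\]
and each of these sets is the kernel of a sunflower with $N$ edges in $G$.

\begin{thm}[F\"uredi \cite{F}]\label{thm:furedi}
There is $\kappa=\kappa(r,N)>0$ such that every $r$-graph $H$ has a homogeneous subgraph with at least $\kappa|H|$ edges.
\end{thm}

We also use the standard greedy bound for hypergraph trees (see \cite[Section 5]{FJ}):
\begin{equation}\label{eq:shadow}
|H|\le N|\partial_{r-1}H|\qquad\text{for every $F$-free $r$-graph $H$.}
\end{equation}

\begin{lemma}\label{lem:types}
Let $G$ be a homogeneous $F$-free $r$-graph on at most $n$ vertices with $|G|>n^{r-2}$. After relabelling the classes, $G$ is of one of the following types.
\begin{enumerate}
\item[(i)] Any two edges that share $r-2$ vertices outside $V_r$ have the same vertex in $V_r$.
\item[(ii)] We have $a=b=2$, and any two edges that share two vertices outside $V_4$ share all three vertices outside $V_4$.
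\item[(iii)] We have $\min\{a,b\}=1$, and no two edges share $r-1$ vertices.
\end{enumerate}
If $G$ is of type (i), then $|G|\le\Delta(G)^{1/(r-1)}n^{r-2}$.
\end{lemma}

\begin{proof}
By symmetry, assume that $a\ge b$. Let $\mathcal K:=\{[r]\setminus J:J\in\mathcal J\}$. This family is closed under unions, and its members are the sets of coordinates in which two edges of $G$ differ. Call an $a$-set $A\subseteq[r]$ a \emph{split} if both $A$ and $[r]\setminus A$ belong to $\mathcal K$, or equivalently to $\mathcal J$.

There is no split. Otherwise we embed $F$ by adding the vertices of $T$ one leaf at a time, using sets of the form $E_A$ for $S$ and $E_{[r]\setminus A}$ for $X$. Each such set is the kernel of a sunflower with $N$ edges, and one of the petals avoids all vertices used so far.

Let $Q:=\{i:\{i\}\notin\mathcal K\}$ and $q:=|Q|$. For distinct $i,j\in Q$, some two edges agree outside the coordinates $i,j$, since $|G|>n^{r-2}$. Thus $\{i,j\}\in\mathcal K$. It follows that $\mathcal K$ contains every non-empty set $A$ with $|A\cap Q|\ne1$. If $q\ne1$ and $q\le a$, then any $a$-set containing $Q$ is a split. If $q>a$, $q\ge4$ and $b\ge2$, then any $a$-set with exactly $\min\{a,q-2\}$ elements of $Q$ is a split, and such a set exists. Three cases remain.

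If $q=1$, say $Q=\{r\}$, then no pair $\{i,r\}$ is in $\mathcal K$, since any $a$-set containing it would be a split. As also $\{r\}\notin\mathcal K$, we have (i). If $a=b=2$ and $q=3$, say $Q=\{1,2,3\}$, then for $i\in Q$ neither $\{i\}$ nor $\{i,4\}$ is in $\mathcal K$, the latter because it would be a split. This gives (ii). If $b=1$ and $q=r$, we have (iii).

In type (i), the links of the vertices of $V_r$ have pairwise disjoint $(r-2)$-shadows. Theorem \ref{thm:KK} gives $\sum_{v\in V_r}d_G(v)^{(r-2)/(r-1)}\le n^{r-2}$, and the last assertion follows.
\end{proof}

We can now separate the hubs from the rest. Given $U\subseteq V(H)$, put $V':=V(H)\setminus U$. For an $(r-1)$-set $B\subseteq V'$, let
\[
W(B):=\{u\in U:B\cup\{u\}\in H\}.
\]
Sums over $B$ range over all $(r-1)$-subsets of $V'$. Asymptotic notation refers to $n\to\infty$ with $F$ and $\eps$ fixed.

\begin{lemma}\label{lem:hubs}
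For every $\eps>0$ there is $C\ge1$ such that, for large $n$, every $F$-free $r$-graph $H$ on $n$ vertices has a vertex set $U$ with $|U|\le C$ and a subgraph $D\subseteq H-U$ with the following properties.
\begin{enumerate}
\item[(a)] $|H|\le\sum_B|W(B)|+|D|+2\eps n^{r-1}$.
\item[(b)] Only $o(n^{r-1})$ sets $B$ satisfy $|W(B)|\ge\tau$.
\item[(c)] $D$ is an edge-disjoint union of at most $C$ homogeneous $r$-graphs of type (ii) or (iii).
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be the set of vertices of degree at least $(\kappa\eps n)^{r-1}$. By \eqref{eq:shadow}, $|U|\le rN(\kappa\eps)^{1-r}$. As long as more than $\eps n^{r-1}$ edges of $H-U$ remain, use Theorem \ref{thm:furedi} to remove a homogeneous subgraph with more than $\kappa\eps n^{r-1}$ edges. This happens at most $N/(\kappa\eps)$ times. By the last assertion of Lemma \ref{lem:types}, none of these subgraphs is of type (i). Let $D$ be their union. Then (c) holds, and so does (a), since only $O(n^{r-2})$ edges have at least two vertices in $U$.

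If (b) fails, then some $\tau$ vertices of $U$ have $\Omega(n^{r-1})$ sets $B$ in their common link. By Theorem \ref{thm:erdos}, $H$ contains a complete $r$-partite $r$-graph with classes of sizes $\tau,N,\dots,N$. This contains $F$, a contradiction.
\end{proof}

The next lemma maps $T$ into a hypergraph of bounded codegree. Vertices of $X$ with the same label are allowed to have the same image.

\begin{lemma}\label{lem:model}
Fix $k\ge2$, $\lambda,m,C\ge1$, $\gamma>0$ and a labelling $\phi:X\to[\lambda]$. Let $n$ be large, and let $G$ be a $(k+1)$-graph on at most $n$ vertices in which every $k$-set lies in at most $C$ edges. Let $\mathcal B$ be a family of at least $\gamma n^k$ sets of size $k$. Suppose that each $B\in\mathcal B$ comes with distinct vertices $x_1(B),\dots,x_\lambda(B)$ such that $B\cup\{x_i(B)\}\in G$ for all $i$. Then there are sets $\Phi(v)\in\mathcal B$ for $v\in S$ and vertices $\Phi(x)$ for $x\in X$ such that
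\begin{enumerate}
\item[(a)] $\Phi(x)=x_{\phi(x)}(\Phi(v))$ for every edge $vx$ of $T$;
\item[(b)] the sets $\Phi(v)$ are pairwise disjoint and contain no vertex $\Phi(x)$;
\item[(c)] $\Phi(x)\ne\Phi(x')$ whenever $\phi(x)\ne\phi(x')$.
\end{enumerate}
Moreover, $\Phi$ can be chosen to avoid any prescribed set of at most $m$ vertices.
\end{lemma}

\begin{proof}
Every vertex lies in at most $Cn^{k-1}$ edges of $G$, and every pair in at most $Cn^{k-2}$. Discard the $O(n^{k-1})$ sets $B$ for which $B\cup\{x_1(B),\dots,x_\lambda(B)\}$ meets the prescribed set. A random choice gives a partition $V_0,\dots,V_\lambda$ of the vertices such that at least $2\gamma'n^k$ of the remaining sets satisfy $B\subseteq V_0$ and $x_i(B)\in V_i$ for all $i$, where $\gamma'>0$ is a constant. Keep only these sets. Whenever a vertex of some $V_i$ equals $x_i(B)$ for at least one but fewer than $\gamma'n^{k-1}$ remaining sets $B$, discard those sets. Each vertex causes this at most once, so some sets survive.

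Root $T$ at a vertex of $S$, map the root to a surviving set, and proceed downwards. The image of a child of $v\in S$ is dictated by (a). For a child of $x\in X$, there are at least $\gamma'n^{k-1}$ surviving sets $B$ with $x_{\phi(x)}(B)=\Phi(x)$. Only $O(n^{k-2})$ of them meet a set chosen earlier, and we take one that does not. The rest of (b), and (c), follow from the partition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
The lower bound is \eqref{eq:lower}. Fix a small $\eps>0$, let $n$ be large, and let $H$ be an $F$-free $r$-graph on $n$ vertices. Take $C,U,D$ from Lemma \ref{lem:hubs}. We first show that
\begin{equation}\label{eq:key}
\sum_B|W(B)|+\Big(1+\frac2{3N}\Big)|D|\le(\tau-1+o(1))\binom n{r-1}.
\end{equation}
If $r\ge5$, then $D$ is empty, and this follows from Lemma \ref{lem:hubs}(b).

Let $a=b=2$. Each edge of $D$ belongs to one of the subgraphs of type (ii). Call its vertex in the fourth class its \emph{apex}, and the remaining triple its \emph{base}. Every pair lies in at most $C$ different bases. For a pair $P$ and a vertex $y\notin P$, let $\lambda(P,y)\le C$ be the number of edges of $D$ with apex $y$ whose base contains $P$. For a triple $B$, let $\lambda^*(B)$ and $\bar\lambda(B)$ be the maximum and the mean of the three numbers $\lambda(B\setminus\{y\},y)$ with $y\in B$. Note that $\sum_B\bar\lambda(B)=|D|$. Since $|W(B)|+\lambda^*(B)\le2C$ for all $B$, the next two claims give \eqref{eq:key}.

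\begin{clm}
All but $o(n^3)$ triples $B$ satisfy $|W(B)|+\lambda^*(B)\le\tau-1$.
\end{clm}

\begin{proof}
As $a=b$, we may assume that $|X|=\tau$. Suppose that the claim fails. By Lemma \ref{lem:hubs}(b), there is $W\subseteq U$ with $\lambda:=\tau-|W|\ge1$ such that $\Omega(n^3)$ choices of $(P,y)$ satisfy $W(P\cup\{y\})=W$ and $\lambda(P,y)\ge\lambda$. For each $P$, there are at most $C^\lambda$ sequences of $\lambda$ vertices that each extend $P$ to a base. Choosing the most popular sequence, we find distinct vertices $x_1(P),\dots,x_\lambda(P)$, each extending $P$ to a base, such that $\Omega(n^3)$ choices of $(P,y)$ satisfy
\begin{equation}\label{eq:Py}
W(P\cup\{y\})=W\quad\text{and}\quad P\cup\{x_i(P),y\}\in D\ \text{ for all }i\in[\lambda].
\end{equation}
By convexity, there are distinct vertices $y_x$ for $x\in X$, and a family $\mathcal B$ of $\Omega(n^2)$ pairs, such that \eqref{eq:Py} holds for all $P\in\mathcal B$ and all $y=y_x$.

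Choose $Z\subseteq X$ with a bijection $\psi:Z\to W$, and a labelling $\phi:X\to[\lambda]$ that is injective on $X\setminus Z$. Apply Lemma \ref{lem:model} to the $3$-graph of bases, avoiding the vertices $y_x$. Represent $v\in S$ by $\Phi(v)$, represent $x\in X\setminus Z$ by $\{\Phi(x),y_x\}$, and represent $x\in Z$ by $\{\psi(x),y_x\}$. This is a copy of $F$ in $H$, a contradiction.
\end{proof}

\begin{clm}
$\Lambda:=\sum_B(\lambda^*(B)-\bar\lambda(B))\ge\frac2{3N}|D|-O(n^2)$.
\end{clm}

\begin{proof}
For a pair $P\subseteq V'$, let $\rho(P)$ be the number of edges of $D$ whose base contains $P$. Let $\Gamma_P$ be the graph of all pairs $E\setminus P$, where $P\subseteq E\in D$ and the apex of $E$ lies in $P$. Then $\Delta(\Gamma_P)\le2C$. For $P=\{x,x'\}$, we have $\rho(P)=\sum_y\lambda(P,y)$ and $|\Gamma_P|=\frac12\sum_y\big(\lambda(\{x,y\},x')+\lambda(\{x',y\},x)\big)$, with $y$ ranging over $V'\setminus P$. Therefore
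\[
\rho(P)-|\Gamma_P|=\frac32\sum_y\big(\lambda(P,y)-\bar\lambda(P\cup\{y\})\big)\le\frac32\sum_{B\supset P}\big(\lambda^*(B)-\bar\lambda(B)\big).
\]

Let $\mathcal P_0$ be the family of all pairs in $V'$, and let $\mathcal P_{j+1}$ consist of the pairs $P$ for which $\Gamma_P\cap\mathcal P_j$ has a matching of size $N$. Put $R_j:=\sum_{P\notin\mathcal P_j}\rho(P)$, so that $R_0=0$. If $P\notin\mathcal P_{j+1}$, then $|\Gamma_P\cap\mathcal P_j|\le4CN$. Also, $\sum_P|\Gamma_P\setminus\mathcal P_j|=R_j$ by double counting. Hence
\[
R_{j+1}\le\sum_{P\notin\mathcal P_{j+1}}|\Gamma_P|+\frac92\Lambda\le R_j+4CNn^2+\frac92\Lambda.
\]
If $\mathcal P_N$ were non-empty, we could root $T$ and embed $F$ greedily, using pairs of $\mathcal P_{N-j}$ for the vertices at depth $j$. Thus $\mathcal P_N$ is empty, and $3|D|=R_N\le\frac92N\Lambda+O(n^2)$.
\end{proof}

We return to general $a,b\ge2$. By \eqref{eq:key} and Lemma \ref{lem:hubs}(a),
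\begin{equation}\label{eq:upper}
|H|+\frac2{3N}|D|\le(\tau-1)\binom n{r-1}+3\eps n^{r-1}.
\end{equation}
This proves the asymptotic formula. For stability, put $p:=\frac{r-1}{r-2}$. For $u\in U$, let $H_u:=\{B:u\in W(B)\}$, and define $y_u\in[0,1]$ by $y_u^p=(r-1)!\,|H_u|/n^{r-1}$.

\begin{clm}\label{clm:sum}
$\sum_{u\in U}y_u\le\tau-1+\eps$.
\end{clm}

\begin{proof}
Choose $\theta>0$ with $C((r-1)!\,\theta)^{1/p}\le\eps/2$. Let $\mathcal R_u$ be the family of $(r-2)$-sets that lie in at least $\theta n$ members of $H_u$. All but at most $\theta n^{r-1}$ members of $H_u$ have all their $(r-2)$-subsets in $\mathcal R_u$. By Theorem \ref{thm:KK},
\[
y_u\le\frac{(r-2)!\,|\mathcal R_u|}{n^{r-2}}+\frac{\eps}{2C}.
\]
So it suffices to show that only $o(n^{r-2})$ sets belong to $\tau$ or more of the families $\mathcal R_u$.

Otherwise, there are distinct $u_1,\dots,u_\tau\in U$ and $\Omega(n^{r-2+\tau})$ tuples $(v_1,\dots,v_{r-2},z_1,\dots,z_\tau)$ with $\{v_1,\dots,v_{r-2},z_i\}\in H_{u_i}$ for all $i$. By Theorem \ref{thm:erdos}, these tuples contain a product of disjoint $N$-sets $Y_1,\dots,Y_{r-2},Z_1,\dots,Z_\tau$. By symmetry, assume that $|S|=\tau$. Represent the $i$th vertex of $S$ by $u_i$, a vertex of $Z_i$, and a new vertex from each of $Y_1,\dots,Y_{a-2}$. Represent each vertex of $X$ by a new vertex from each of $Y_{a-1},\dots,Y_{r-2}$. This is a copy of $F$, a contradiction.
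\end{proof}

Now suppose that $|H|\ge(\tau-1)\binom n{r-1}-\eps n^{r-1}$. Below, $K_1$ and $K_2$ depend only on $F$. By \eqref{eq:upper}, $|D|\le6N\eps n^{r-1}$, so Lemma \ref{lem:hubs}(a) gives $\sum_uy_u^p\ge\tau-1-K_1\eps$. With Claim \ref{clm:sum}, this yields
\[
\sum_{u\in U}y_u(1-y_u^{p-1})\le(K_1+1)\eps.
\]
Let $U_0:=\{u\in U:y_u\ge1-\sqrt\eps\}$. Since $1-y^{p-1}\ge(p-1)(1-y)$ on $[0,1]$, we have $\sum_{u\notin U_0}y_u\le K_2\sqrt\eps$. Therefore
\[
\tau-1-K_1\eps-K_2\sqrt\eps\le|U_0|\le\frac{\tau-1+\eps}{1-\sqrt\eps},
\]
and $|U_0|=\tau-1$ for small $\eps$. Each vertex of $U_0$ lies in at least $(1-\sqrt\eps)^p\binom n{r-1}$ edges that contain no other vertex of $U_0$. Comparing with \eqref{eq:upper} and letting $\eps\to0$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:exact}}\label{sec:exact}

We compare the edges that are missing at the hubs with the edges that avoid the hubs.

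\begin{proof}[Proof of Theorem \ref{thm:exact}]
By symmetry, assume that $|S|=\tau$, and in (b) that $S$ contains a leaf. Let $v_0\in S$ have the smallest degree in $S$, and call this degree $d$. Let $H$ be an $F$-free $r$-graph on $n$ vertices with $\ex(n,F)$ edges. Let $U$ be the set of $\tau-1$ vertices given by Theorem \ref{thm:stability}, and let $V':=V(H)\setminus U$. Let $M$ be the family of $(r-1)$-sets $B\subseteq V'$ with $W(B)\ne U$. Then $|M|=o(n^{r-1})$, and
\begin{equation}\label{eq:compare}
|H|\le\binom nr-\binom{n-\tau+1}r-|M|+|H-U|.
\end{equation}

Put $\zeta:=1/(2|E(T)|)$. A $b$-set $Y\subseteq V'$ is \emph{bad} if more than a $\zeta$-fraction of the $(r-1)$-subsets of $V'$ containing $Y$ belong to $M$, and \emph{good} otherwise. The number $m$ of bad sets satisfies $m=O(|M|/n^{a-1})=o(n^b)$. Let $M^*$ be the family of $(r-1)$-sets all of whose $b$-subsets are bad. By Theorem \ref{thm:KK} and $a\ge2$,
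\begin{equation}\label{eq:Mstar}
|M^*|=O\big(m\cdot m^{(a-1)/b}\big)\le o(1)\,|M|.
\end{equation}

\begin{clm}\label{clm:star}
There are no pairwise disjoint sets $A,Y_1,\dots,Y_d\subseteq V'$ such that each $Y_i$ is a good $b$-set and $A\cup Y_i\in H$.
\end{clm}

\begin{proof}
Otherwise, represent $v_0$ by $A$ and its neighbours by $Y_1,\dots,Y_d$. For each of the $\tau-1$ other vertices $v\in S$, map one vertex of $A_v$ to its own vertex of $U$. Map the remaining vertices of $F$ into the unused part of $V'$ by a uniformly random injection. Consider an edge of $T$ not incident with $v_0$. The part of its image outside $U$ is either a random $(r-1)$-set, or the union of some $Y_i$ and a random $(a-1)$-set. It therefore lies in $M$ with probability at most $\zeta+o(1)$. With positive probability this happens for no edge, and we obtain a copy of $F$.
\end{proof}

(a) By Theorem \ref{thm:furedi}, $H-U$ has a homogeneous subgraph $G$ with $|G|\ge\kappa|H-U|$. We show that $|G|\le O(n^{r-2})+|M^*|$. Together with \eqref{eq:lower}, \eqref{eq:compare} and \eqref{eq:Mstar}, this proves (a). We may assume that $|G|>n^{r-2}$, so that $G$ is of type (i) in Lemma \ref{lem:types}.

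For a $b$-set $I\subseteq[r-1]$, let $G_I$ consist of the edges $E\in G$ for which $E_I$ is good. Let $L$ be the link in $G_I$ of a vertex $v\in V_r$, and suppose that $|L|>N|\partial_{r-2}L|$. Repeatedly deleting the edges through an $(r-2)$-set that lies in at most $N$ edges, we reach a non-empty subgraph of $L$ in which every $(r-2)$-subset of an edge lies in more than $N$ edges. Starting from one of its edges, we can replace the coordinates in $I$ one at a time by new vertices. Repeating this gives $d$ edges that agree outside $I$ and are pairwise disjoint on $I$. After adding $v$, they contradict Claim \ref{clm:star}.

Thus $|L|\le N|\partial_{r-2}L|$. These shadows are disjoint for different $v$, so $|G_I|\le Nn^{r-2}$. Finally, an edge $E$ that lies in no $G_I$ satisfies $E_{[r-1]}\in M^*$, and it is determined by $E_{[r-1]}$. The required bound on $|G|$ follows.

(b) Here $d=1$, so Claim \ref{clm:star} says that every $b$-subset of an edge of $H-U$ is bad. By \eqref{eq:shadow} and \eqref{eq:Mstar}, $|H-U|\le N|M^*|\le|M|/2$ for large $n$. Now \eqref{eq:compare} gives the upper bound. Equality forces $M$ and $H-U$ to be empty, and $H$ to consist of all $r$-sets meeting $U$. Since the vertex cover number of $F$ is $\beta(T)$, this $r$-graph is $F$-free if and only if $\beta(T)=\tau$.
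\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

In this section $F=T(r-1,1)$ and $c:=c_r(T)$. Since $\mu_{\tau-1}\ge1$ and $\mu_0=t$, we have
\begin{equation}\label{eq:c}
c\ge\tau-1\qquad\text{and}\qquad c\ge\frac{t-1}r.
\end{equation}

A hub can represent a vertex of $X$, or it can be part of the set representing a vertex of $S$. These two uses need different edges of the host, and the second may be unavailable when the link of the hub is not complete. For this reason, it is not enough to share each edge of $D$ equally among its $(r-1)$-subsets. The following lemma on trees allows some subsets to take the share $\frac1{r-1}$ instead of $\frac1r$.

For integers $0\le h\le w$, call an independent set $Z$ of $T$ \emph{$(h,w)$-admissible} if $|Z|\le w$ and there is $z\in X$ with $|Z\setminus N_T(z)|\le h$, where $N_T(z)$ is the neighbourhood of $z$. Every independent set of size at most $h$ is $(h,w)$-admissible. Call $T$ \emph{centred} if $s<t$ and there is $z\in X$ such that $t(K)\le c$ for every component $K$ of $T-z$.

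\begin{lemma}\label{lem:tree}
Let $0\le h<\tau$, $w>h$ and $\lambda\ge1$ be integers with $h+\frac\lambda{r-1}>c$. Suppose that for every $(h,w)$-admissible set $Z$, some component $K$ of $T-Z$ has $t(K)>\lambda$. Then $T$ is centred and $w<s/r$.
\end{lemma}

\begin{proof}
Deleting $h$ vertices of $X$ shows that $h+\lambda\le t-1$. Hence $c<t-1$, and so $\tau=s<t$. By \eqref{eq:c},
\begin{equation}\label{eq:two}
\lambda>(r-1)(s-1-h)\qquad\text{and}\qquad t-1<rh+\lambda+\frac\lambda{r-1}.
\end{equation}
Give each $v\in S$ the weight $d_T(v)-1$, and each vertex of $X$ the weight $0$. If $Z\subseteq S$, then each component $K$ of $T-Z$ has total weight $t(K)-1$. In particular, $T$ has weight $t-1$. Every subset of $S$ of size at most $h+1$ is admissible, so deleting it leaves a component of weight at least $\lambda$.

Call $v\in S$ \emph{heavy} if its weight is at least $r$. There are more than $h+1$ heavy vertices. Otherwise, we could delete $h+1$ vertices of $S$ including all heavy ones, and leave weight at most $(r-1)(s-1-h)<\lambda$. It follows that the vertices that are not heavy have total weight less than $\lambda$, so every subtree of weight at least $\lambda$ contains a heavy vertex. Also, deleting $h+1$ heavy vertices shows that $t-1\ge r(h+1)+\lambda$. By \eqref{eq:two}, we get $\frac\lambda{r-1}>r$. Thus $\lambda-\frac\lambda{r-1}>r$, and \eqref{eq:two} gives
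\begin{equation}\label{eq:three}
t-1<2\lambda+r(h-1).
\end{equation}

We claim that for every $v\in S$, the forest $T-v$ has a component of weight at least $rh+\lambda$. Starting from $T-v$, for $i=1,\dots,h$ choose a component $K_i$ of the current forest with weight at least $\lambda$, and delete a heavy vertex $v_i\in K_i$. The final forest still has a component $K$ of weight at least $\lambda$. Let $K'$ be the component of $T-v$ containing $K$. If $K'$ contains every $v_i$, we are done. Otherwise, take the largest $i$ with $v_i\notin K'$. Then $K_i$, $K$ and the $h-1$ vertices $v_j$ with $j\ne i$ are pairwise disjoint, which contradicts \eqref{eq:three}. This proves the claim.

Put $k:=t-1-rh-\lambda$. By \eqref{eq:two}, $k<\frac\lambda{r-1}<\frac t2$. The claim says that for every $v\in S$, some component of $T-v$ contains all but at most $k$ vertices of $X$. Let $z$ be a centroid of $T$ with respect to $X$, that is, a vertex such that $t(K)\le t/2$ for all components $K$ of $T-z$. Then $z\notin S$. For each neighbour $v$ of $z$, the large component of $T-v$ must contain $z$. So it is disjoint from the component $T_v$ of $T-z$ containing $v$, and $t(T_v)\le k<\lambda$. Hence $\{z\}$ is not admissible, which means that $h=0$. Now $\lambda>(r-1)c$ and $t-1\le rc$, so $k<c$, and $T$ is centred.

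Finally, let $Z$ consist of the $\min\{w,d_T(z)\}$ neighbours $v$ of $z$ with the largest values $t(T_v)$. This set is admissible, and only the component $K$ of $T-Z$ containing $z$ can have $t(K)>\lambda$. It follows that $w<d_T(z)\le s$, and
\[
(r-1)c<\lambda\le t(K)-1\le\Big(1-\frac w{d_T(z)}\Big)(t-1)\le\Big(1-\frac ws\Big)rc.
\]
Therefore $w<s/r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with the lower bound. Fix $0\le h<\tau$, and put $m:=\mu_h-1$. If $m=0$, then \eqref{eq:lower} suffices. Otherwise, take a set $U$ of $h$ vertices and, outside it, $q:=\lfloor(n-h)/m\rfloor$ disjoint clusters of size $m$, labelled by the elements of $\mathbb Z_q$. The edges are the $r$-sets with exactly one vertex in $U$, and the $r$-sets that meet $r$ different clusters whose labels sum to zero. Their number is
\[
h\binom{n-h}{r-1}+(1+o(1))\frac{m^rq^{r-1}}{r!}=\Big(h+\frac mr+o(1)\Big)\binom n{r-1}.
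\]
Suppose that there is a copy of $F$, and let $Z$ be the set of vertices of $T$ whose images meet $U$. Then $Z$ is independent and $|Z|\le h$. For $v\in S\setminus Z$, all neighbours of $v$ outside $Z$ are mapped into one cluster. Hence $t(K)\le m$ for every component $K$ of $T-Z$, contrary to the definition of $\mu_h$.

For the upper bound, fix a small $\eps>0$, let $n$ be large, and let $H$ be an $F$-free $r$-graph on $n$ vertices. Take $C,U,D$ from Lemma \ref{lem:hubs}, and put $\theta:=\eps/C$. Consider the edges with exactly one vertex in $U$. Whenever a pair $\{u,x\}$ with $u\in U$ and $x\in V'$ lies in at least one but fewer than $\theta n^{r-2}$ of them, delete those edges. At most $\eps n^{r-1}$ edges are deleted in total. From now on, $W(B)$ refers to the remaining edges, so that
\begin{equation}\label{eq:H}
|H|\le\sum_B|W(B)|+|D|+3\eps n^{r-1}.
\end{equation}
For $x\in V'$, let $W(x):=\bigcup_{B\ni x}W(B)$. If $u\in W(x)$, then at least $\theta n^{r-2}$ sets $R\subseteq V'$ of size $r-2$ satisfy $R\cup\{u,x\}\in H$.

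Let $L(B):=\{x:B\cup\{x\}\in D\}$, listed in an arbitrary order. Since $D$ is a union of at most $C$ subgraphs of type (iii), we have $|L(B)|\le C$. The \emph{profile} of $B$ consists of $W(B)$ and the sequence $(W(x))_{x\in L(B)}$. Call $B$ \emph{common} if at least $\gamma n^{r-1}$ sets share its profile. The number of profiles is bounded in terms of $C$, so we may fix $\gamma>0$ such that at most $\theta n^{r-1}$ sets are not common. By Lemma \ref{lem:hubs}(b), every common set satisfies $|W(B)|<\tau$.

\begin{clm}\label{clm:embed}
Let $B$ be common, let $h:=|W(B)|$, and let $x_1,\dots,x_\lambda\in L(B)$ be distinct, where $\lambda\ge1$. Suppose that either
\begin{enumerate}
\item[(a)] $Z\subseteq X$ and $|Z|\le h$, or
\item[(b)] $|W(x_i)|\ge h$ for all $i$, and $Z$ is $(h,|W(x_1)|)$-admissible.
\end{enumerate}
Then some component $K$ of $T-Z$ has $t(K)>\lambda$.
\end{clm}

\begin{proof}
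Suppose not. Root $T$ at a vertex $z\in X$ with $|Z\setminus N_T(z)|\le h$. We define $\phi:X\to[\lambda]$ in order of depth, starting with $\phi(z)=1$. If the parent of $x$ is in $Z$, give $x$ the label of its grandparent. In this case $x\notin Z$, and $x$ is the first vertex of its component of $T-Z$. Otherwise, give $x$ a label not yet used in its component, or any label if $x\in Z$. Then $\phi$ is injective on each component of $T-Z$. For $v\in Z\cap S$, it takes a single value $\phi(v)$ on the neighbours of $v$.

Next we choose an injection $\psi:Z\to U$ with
\[
\psi(x)\in W(B)\ \text{ for }x\in Z\cap X,\qquad\psi(v)\in W(x_{\phi(v)})\ \text{ for }v\in Z\cap S.
\]
This can be done greedily. We first treat the at most $h$ vertices of $Z\setminus N_T(z)$, each of which has at least $h$ options. Any remaining vertex $v$ has $\phi(v)=1$, and hence has $|W(x_1)|\ge|Z|$ options.

Let $\mathcal B$ be the family of sets with the same profile as $B$. For $B'\in\mathcal B$, let $x_i(B')$ occupy the same position in $L(B')$ as $x_i$ does in $L(B)$. Put $g:=|Z\cap S|$ and $m:=\lceil2N\theta^{-g}\rceil$. Applying Lemma \ref{lem:model} to $D$ repeatedly, we obtain maps $\Phi_1,\dots,\Phi_m$ that use pairwise disjoint sets of vertices. For $v\in Z\cap S$, the map $\Phi_j$ sends all neighbours of $v$ to one vertex $y_{j,v}$, and $\psi(v)\in W(y_{j,v})$.

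Consider tuples $(R_v)_{v\in Z\cap S}$ of $(r-2)$-subsets of $V'$ that are pairwise disjoint and avoid all vertices used by $\Phi_1,\dots,\Phi_m$. Say that such a tuple \emph{suits} $j$ if $R_v\cup\{\psi(v),y_{j,v}\}\in H$ for all $v\in Z\cap S$. There are at most $n^{(r-2)g}$ tuples. For large $n$, each $j$ is suited by at least $\frac12\theta^gn^{(r-2)g}$ of them, since the disjointness conditions exclude only $O(n^{r-3})$ choices for each $R_v$. So some tuple suits at least $N$ indices.

Fix such a tuple, and assign a different one of these indices $j(K)$ to each component $K$ of $T-Z$. Represent the vertices of $K$ by their images under $\Phi_{j(K)}$, each $x\in Z\cap X$ by $\psi(x)$, and each $v\in Z\cap S$ by $R_v\cup\{\psi(v)\}$. These images are pairwise disjoint. An edge of $T-Z$ becomes an edge of $D$. An edge with an end in $Z\cap X$ becomes an edge of $H$, since $W(B')=W(B)$ for all $B'\in\mathcal B$. An edge with an end in $Z\cap S$ becomes an edge of $H$ by the choice of the tuple. As $Z$ is independent, we have found a copy of $F$, a contradiction.
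\end{proof}

We now distribute the edges of $D$. Let $h_0:=s/r$ if $T$ is centred, and $h_0:=0$ otherwise. For $x\in L(B)$, define
\[
\pi(B,x):=
\begin{cases}
0,&\text{if }|W(B)|>|W(x)|\text{ and }|W(B)|\ge h_0;\\[0.5ex]
\frac1{r-1},&\text{if }|W(x)|>|W(B)|\text{ and }|W(x)|\ge h_0;\\[0.5ex]
\frac1r,&\text{otherwise.}
\end{cases}
\]

\begin{clm}\label{clm:edge}
Every $E\in D$ satisfies $\sum_{x\in E}\pi(E\setminus\{x\},x)\ge1$.
\end{clm}

\begin{proof}
This is clear if no term is zero. Suppose that the term of $x$ is zero. For every other $y\in E$, we have
\[
|W(y)|\ge|W(E\setminus\{x\})|>|W(x)|\ge|W(E\setminus\{y\})|,
\]
and also $|W(y)|\ge h_0$. So each of the other $r-1$ terms equals $\frac1{r-1}$.
\end{proof}

\begin{clm}\label{clm:load}
If $B$ is common, then $f(B):=|W(B)|+\sum_{x\in L(B)}\pi(B,x)\le c$.
\end{clm}

\begin{proof}
Let $h:=|W(B)|$, so that $h\le\tau-1\le c$. We consider two cases.

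\medskip\noindent\textbf{Case 1.} $1\le h<h_0$.

Then $T$ is centred, so $c\ge s-1$. Let $z$ be the vertex in the definition of a centred tree. If $L(B)$ is non-empty, then Claim \ref{clm:embed}(a) with $Z=\{z\}$ gives $|L(B)|<c$. Hence
\[
f(B)\le\frac{s-1}r+\frac c{r-1}\le\frac c3+\frac c2\le c.
\]

\noindent\textbf{Case 2.} $h=0$ or $h\ge h_0$.

Only the vertices $x\in L(B)$ with $|W(x)|\ge h$ contribute to $f(B)$. Call them $x_1,\dots,x_\lambda$, where we may assume that $\lambda\ge1$ and that $w:=|W(x_1)|$ is the largest of the numbers $|W(x_i)|$. If $\pi(B,x_1)=\frac1r$, then all $\lambda$ terms equal $\frac1r$. Claim \ref{clm:embed}(b) gives $\lambda\le\mu_h-1$, and so $f(B)=h+\frac\lambda r\le c$.

Otherwise, $w>h$ and $w\ge h_0$. Suppose that $f(B)>c$. Then $h+\frac\lambda{r-1}>c$, and by Claim \ref{clm:embed}(b) the hypotheses of Lemma \ref{lem:tree} hold. Thus $T$ is centred and $w<s/r=h_0$, a contradiction.
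\end{proof}

Every set $B$ satisfies $f(B)\le2C$. By \eqref{eq:H} and Claims \ref{clm:edge} and \ref{clm:load},
\[
|H|\le\sum_Bf(B)+3\eps n^{r-1}\le c\binom n{r-1}+2C\theta n^{r-1}+3\eps n^{r-1}=c\binom n{r-1}+5\eps n^{r-1}.
\]
Since $\eps$ was arbitrary, the theorem follows.
\end{proof}

\section{Applications of the main results}\label{sec:applications}

\subsection{Paths}

\begin{proof}[Proof of Corollary \ref{cor:path}]
We have $\tau-1=\lfloor\frac{\ell-1}2\rfloor$, so Theorem \ref{thm:stability} covers $a,b\ge2$. By symmetry and Theorem \ref{thm:main}, it remains to show that $c_r(T)\le\tau-1$ for either choice of the class $X$. Deleting $h$ vertices of $X$ shows that $\mu_h\le t-h$. If $t\le s$, this gives $c_r(T)\le t-1=\tau-1$.

Otherwise, $t=s+1$ and $s=\tau\ge2$. For $h\le s-2$, we have
\[
h+\frac{\mu_h-1}r\le h+\frac{s-h}r\le s-1.
\]
Deleting the $s-1$ vertices of $X$ that are not ends of the path shows that $\mu_{s-1}=1$. Hence the term $h=s-1$ equals $s-1$, and $c_r(T)=s-1$.
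\end{proof}

\subsection{Bushes}

\begin{proof}[Proof of Corollary \ref{cor:bush}]
Here $\tau=s$ and $\mu_0=t=sm+1$. Deleting the centre leaves $s$ stars, each with $m$ vertices in $X$, and any set of at most $s-1$ vertices misses one of these stars. Thus $\mu_h=m$ for $1\le h\le s-1$, and
\[
c_r(T)=\max\Big\{\frac{sm}r,\ s-1+\frac{m-1}r\Big\}.
\]
The second term minus the first is $\frac{(s-1)(r-m)-1}r$, which is non-negative exactly when $m<r$. The result follows from Theorem \ref{thm:main}.
\end{proof}

\end{document}
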